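\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{cite}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thmagain}{Theorem~\ref{thm:main} (restated)}

\newcommand{\ov}{\overrightarrow}
\newcommand{\pset}{\mathcal{P}}
\newcommand{\YY}[1]{\mathsf{YY}_{#1}}
\newcommand{\Yao}[1]{\mathsf{Y}_{#1}}

\title{A Direct Proof That Almost All Even Yao-Yao Graphs Are Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Zhan [ESA'16] proved that the Yao-Yao graph $\YY{2k}$ is a spanner for every $k\geq 42$, with stretch factor $6.03+O(k^{-1})$.
We give a short, self-contained proof of their theorem. It is one induction on the distance between two points, carried out in $\YY{2k}$ itself, with no intermediate graph.
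The proof works for every $k\geq 40$ and gives the stretch factor $4.27+O(k^{-1})$.
\end{abstract}

\section{Introduction}

Let $\pset$ be a finite set of points in the plane, and give each edge $pq$ between points of $\pset$ its Euclidean length $|pq|$.
A graph on $\pset$ is a \emph{$T$-spanner} if any two points $p,q$ are joined in it by a path of length at most $T|pq|$. The number $T$ is called a \emph{stretch factor}. See \cite{NS} for background.

Fix an integer $m$. Around each point, divide the plane into $m$ \emph{cones}, the $j$-th of which consists of the rays with polar angle in $[2j\pi/m,\,2(j+1)\pi/m)$.
Two graphs are built from these cones, with ties resolved arbitrarily.
\begin{itemize}
\item \emph{Yao step.} For each $p\in\pset$ and each cone at $p$ that contains other points of $\pset$, draw an edge $\ov{pz}$ to a closest such point $z$. These \emph{Yao edges} form the \emph{Yao graph} $\Yao{m}$~\cite{Yao}.
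\item \emph{Reverse Yao step.} For each $z\in\pset$ and each cone at $z$, keep only a shortest one of the Yao edges that enter $z$ through that cone. The surviving edges form the \emph{Yao-Yao graph} $\YY{m}$~\cite{LWWF}.
\end{itemize}
Paths may use edges in either direction.

For $m>6$ the Yao graph has stretch factor $(1-2\sin(\pi/m))^{-1}$ \cite{LWWF,BDD}, but its degrees can be arbitrarily large.
The reverse step brings them down to at most $2m$, and for a long time it was not known whether the spanning property survives.
It fails for $m\leq 6$ (see \cite{Barba} and the references there).
Bauer and Damian~\cite{BD} obtained the first positive result for general point sets, treating the multiples of $6$ from $36$ on.
Li and Zhan~\cite{LZ} then showed that $\YY{2k}$ has stretch factor $6.03+O(k^{-1})$ for all $k\geq 42$.
The parity matters: Jin, Li and Zhan~\cite{JLZ} proved that $\YY{2k+1}$ has unbounded stretch for every $k\geq1$.

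We give a simpler proof of the theorem of Li and Zhan, in the following slightly stronger form.

\begin{thm}\label{thm:main}
For every integer $k\geq 40$, the graph $\YY{2k}$ is a $T_k$-spanner, where
\[
T_k=\left[\Bigl(1-2\sin\Bigl(\frac{\pi}{8}+\frac{\pi}{2k}\Bigr)\Bigr)\cos\frac{\pi}{k}-2\sin\frac{\pi}{k}\right]^{-1}\leq 4.27+O(k^{-1}).
\]
\end{thm}

\subparagraph{Our Technique}
Along with the desired bound for all pairs, we prove a second bound for \emph{sheltered} pairs, which have an empty region on one side.
The second bound is a linear function of the coordinates, so it adds up without loss when a pair is split in two.
The induction has two parts.
\begin{enumerate}
\item (Section~\ref{s:edge}) Let $z$ be the point nearest to $p$ in a suitable region, and let $wz$ be the edge that survives in place of $\ov{pz}$. Then either $\angle zpw\geq\pi/6$ or the pair $(w,p)$ is sheltered. One inequality covers both cases and gives a cheap path from $p$ to $z$.
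\item (Section~\ref{s:main}) To travel from $p$ to $q$, we go to such a point $z$ and recurse. The region is a wedge for a general pair and a half-lune for a sheltered pair.
\end{enumerate}

\subparagraph{Related Work}
The geometric ideas behind our proof come from \cite{BD} and \cite{LZ}.
Bauer and Damian introduced the plan of reaching the surviving edge by a path that runs along the base of an empty region. They bounded such paths in the graph $\Theta_6$ by induction on distance \cite[Lemma~2]{BD}, and relied on the theorem that $\Theta_6$ is a $2$-spanner~\cite{BGHI}.
Damian and Voicu~\cite{DV} applied the same method to Theta-Theta graphs.
Li and Zhan replaced the empty triangles of $\Theta_6$ by ``curved trapezoids'' and found these inside wedges of roughly a right angle.
Our half-lune is the limiting case of their trapezoid, and our wedge is essentially theirs. Lemma~\ref{lm:nest} below is an axis-parallel version of their containment lemma, and our linear bound is modelled on their bound for paths along a trapezoid.

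Our contribution is to do without most of the machinery around these ideas.
The proof in \cite{LZ} defines two intermediate graphs, the overlapping and the trapezoidal Yao graph, and proves that both are spanners.
It analyses a routing algorithm with three kinds of steps in the second graph, and then transfers paths to $\YY{2k}$ by a further induction, with a case analysis and a lemma on extremal ratios.
We need neither graph, nor the routing algorithm, nor the extremal lemma, and we use no earlier result.
The direct argument also saves a factor $\sqrt2$ in the limit. When $3$ divides $k$, the bounds in \cite{BD} remain better than ours.

Section~\ref{s:pre} sets up notation and three elementary lemmas. Sections~\ref{s:edge} and~\ref{s:main} contain the induction, and Section~\ref{s:con} has some closing remarks.

\section{Preliminaries}\label{s:pre}

Fix $k\geq 40$ and let $\delta=\pi/k$ be the angle of a cone.
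We write $d(p,q)$ for the distance in $\YY{2k}$, which is $\infty$ if there is no path.
A region is \emph{empty} if it contains no point of $\pset$.

Turning all cone boundaries clockwise by a sufficiently small angle moves no point of $\pset$ to a different cone of any other point, so it preserves the graph.
We may therefore assume \emph{general position}: no two points of $\pset$ lie on a line parallel to a cone boundary.

The \emph{nearest point to $p$ in a region $R$} means a point of $(\pset\setminus\{p\})\cap R$ at minimum distance from $p$. If there is a tie, we prefer the head of a Yao edge leaving $p$.

A \emph{frame at $p$} is a Cartesian coordinate system, of either orientation, whose origin is $p$ and whose positive $x$-axis is a cone boundary.
In a given frame, a point $s$ has coordinates $(x_s,y_s)$, norm $|s|$ and polar angle $\varphi(s)$.
If we translate a frame to another point and reverse its $x$-axis, keeping the direction of the $y$-axis, we obtain the \emph{opposite frame} at that point.
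It is a frame because the number of cones is even. This is the only use of parity in the proof.

\paragraph*{Geometric Inequalities}
Put
\[
\kappa=1-2\sin\Bigl(\frac{\pi}{8}+\frac{\delta}{2}\Bigr),\qquad
T=\frac{1}{\kappa\cos\delta-2\sin\delta},\qquad t=\kappa T,
\]
so that $T=T_k$.
Since $\delta\leq\pi/40$, we have $0.162<\kappa<1$ and $\kappa\cos\delta>0.16>2\sin\delta$. Hence $T>0$, and
\begin{equation}\label{eq:const}
t\cos\delta-2T\sin\delta=1,\qquad 1<t<T.
\end{equation}
The first lemma is the standard estimate for Yao graphs (cf.~\cite{BDD}).

\begin{lm}\label{lm:progress}
If $|pz|\leq|pq|$ and $\angle zpq\leq\pi/4+\delta$, then $|zq|\leq|pq|-\kappa|pz|$.
\end{lm}
\begin{proof}
Take $q'$ on the segment $pq$ with $|pq'|=|pz|$. Then $|zq'|\leq(1-\kappa)|pz|$ and $|q'q|=|pq|-|pz|$.
\end{proof}

We will charge $t$ per unit of horizontal movement and $2T$ per unit of vertical movement. A unit step at angle $\psi$ then costs
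\[
f(\psi)=t\cos\psi+2T\sin\psi .
\]

\begin{lm}\label{lm:f}
On $[0,\pi/6]$ the function $f$ is increasing and at least $t$. On $[\pi/6,2\pi/3]$ it is at least $T$.
\end{lm}
\begin{proof}
We have $f(0)=t$, and $f'\geq\sqrt3\,T-t/2>0$ on $[0,\pi/6]$.
On $[\pi/6,\pi/2]$ we have $f(\psi)\geq 2T\sin\psi\geq T$, and on $[\pi/2,2\pi/3]$ we have $f\geq\sqrt3\,T-t/2>T$.
\end{proof}

\paragraph*{The Half-Lune $L(\rho)$}

\begin{defi}[Half-Lune]
In a given frame, the \emph{half-lune} of radius $\rho>0$ is
\[
L(\rho)=\{s \mid y_s>0,\ |s|\leq\rho,\ |s-(\rho,0)|\leq\rho\}.
\]
\end{defi}

The last condition is equivalent to $|s|^2\leq2\rho x_s$, that is, to $|s|\leq 2\rho\cos\varphi(s)$.
So $L(\rho)$ grows with $\rho$, lies in the open first quadrant, and contains every point $s$ with $0<|s|\leq\rho$ and $0<\varphi(s)\leq\pi/3$.
It also has the following nesting property, shown in Figure~\ref{fig}.

\begin{lm}\label{lm:nest}
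In a given frame, let $p$ be a point with $x_p>0>y_p$, and put $\rho=|p|$. Let $L'$ be the half-lune of radius $\rho$ in the opposite frame at $p$. Then every $s\in L'$ with $y_s>0$ belongs to $L(\rho)$.
\end{lm}
\begin{proof}
The point $s$ is within distance $\rho$ of both $p$ and $c=(x_p-\rho,\,y_p)$.
From $|s-p|\leq|p|$ we get $|s|^2\leq2(x_sx_p+y_sy_p)\leq 2x_sx_p$. Hence $x_s>0$ and $|s|^2\leq2\rho x_s$.
Both coordinates of $s$ are positive and both coordinates of $c$ are negative, so $|s|\leq|s-c|\leq\rho$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=3.3]
  \fill[gray!20] (0,0) -- (1,0) arc (0:60:1) arc (120:180:1) -- cycle;
  \draw (0,0) -- (1,0) arc (0:60:1) arc (120:180:1) -- cycle;
  \draw[dashed] (-0.060,-0.342) -- (0.940,-0.342) arc (0:60:1) arc (120:180:1) -- cycle;
  \draw[->] (-0.2,0) -- (1.2,0) node[right] {$x$};
  \fill (0,0) circle (0.013) node[above left] {$q$};
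  \fill (0.940,-0.342) circle (0.013) node[right] {$p$};
  \fill (0.55,-0.2) circle (0.013) node[left] {$z$};
  \node[left] at (-0.060,-0.342) {$c$};
  \node at (0.5,0.66) {$L(\rho)$};
  \node at (0.45,0.25) {$L'$};
  \begin{scope}[shift={(1.9,0)}]
    \fill[gray!20] (0,0) -- (1,0) arc (0:60:1) arc (120:180:1) -- cycle;
    \draw (0,0) -- (1,0) arc (0:60:1) arc (120:180:1) -- cycle;
    \draw[->] (-0.2,0) -- (1.2,0) node[right] {$x$};
    \draw[dashed] (0.978,0.208) -- (0,0) -- (0.42,-0.11);
    \draw[very thick] (0.42,-0.11) -- (0.978,0.208);
    \fill (0,0) circle (0.013) node[above left] {$p$};
    \fill (0.978,0.208) circle (0.013) node[right] {$z$};
    \fill (0.42,-0.11) circle (0.013) node[below] {$w$};
    \node at (0.5,0.5) {$L(r)$};
  \end{scope}
\end{tikzpicture}
\caption{Left (Lemmas~\ref{lm:nest} and~\ref{lm:shelter}): above the axis, the dashed half-lune $L'$ stays inside $L(\rho)$.
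Right (Lemma~\ref{lm:edge}): if the surviving edge $wz$ starts below the axis at a small angle, then $(w,p)$ is sheltered. The angle at $z$ is exaggerated.}
\label{fig}
\end{figure}

\section{Sheltered Pairs and Yao Edges}\label{s:edge}

\begin{defi}[Sheltered Pair]
A pair $(p,q)$ of distinct points of $\pset$ is \emph{sheltered} in a frame at $q$ if, in that frame, $L(|pq|)$ is empty and $\varphi(p)=-\psi$ with $0<\psi\leq2\pi/3$.
\end{defi}

We will prove two bounds together, by induction on $|pq|$:
\begin{align}
d(p,q)&\leq T|pq| &&\text{for all $p,q\in\pset$;}\tag{G}\label{G}\\
d(p,q)&\leq f(\psi)|pq|=t\,x_p-2T\,y_p &&\text{in every frame at $q$ in which $(p,q)$ is sheltered.}\tag{S}\label{S}
\end{align}
Say that \emph{the bounds hold below $\rho$} if \eqref{G} and \eqref{S} are true for all pairs at distance less than $\rho$.
The next lemma is the only place where the edges of $\YY{2k}$ appear.

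\begin{lm}\label{lm:edge}
Fix a frame at $p\in\pset$, and let $z$ be the nearest point to $p$ in a region $R$. Put $r=|pz|$ and $\varphi=\varphi(z)$.
Suppose that $0<\varphi<\pi/2$, and that $R$ contains both $L(r)$ and the sector
\[
\Sigma=\{s\mid 0<|s|\leq r,\ 0<\varphi(s)<\varphi+\pi/6\}.
\]
If the bounds hold below $r$, then $d(p,z)\leq tr$.
\end{lm}

\begin{proof}
The Yao edge that leaves $p$ in the cone containing $z$ has its head in $\Sigma\subseteq R$. By the choice of $z$ and our rule for ties, this edge is $\ov{pz}$.
So $\YY{2k}$ has an edge $wz$ with
\[
\sigma:=|wz|\leq r\qquad\text{and}\qquad\beta:=\angle pzw\leq\delta.
\]
If $w=p$, then $d(p,z)=r\leq tr$. Otherwise let $\gamma=\angle zpw$. Resolving $\ov{pw}$ along and across $pz$ gives
\begin{equation}\label{eq:proj}
|pw|\cos\gamma=r-\sigma\cos\beta,\qquad |pw|\sin\gamma=\sigma\sin\beta .
\end{equation}
Thus $\gamma\leq\pi/2$ and $|pw|^2=r^2-\sigma(2r\cos\beta-\sigma)<r^2$. We claim that
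\begin{equation}\label{eq:claim}
d(p,w)\leq f(\gamma)|pw|.
\end{equation}
If $\gamma\geq\pi/6$, this follows from \eqref{G} and Lemma~\ref{lm:f}.
Suppose $\gamma<\pi/6$. Being closer to $p$ than $z$ is, the point $w$ is not in $\Sigma$. It therefore lies below the $x$-axis, at polar angle $-\psi$ with $0<\psi=\gamma-\varphi<\gamma$.
The half-lune $L(|pw|)$ is empty, because it lies in $L(r)\subseteq R$ and all its points are closer to $p$ than $z$ is.
So $(w,p)$ is sheltered, and \eqref{S} and Lemma~\ref{lm:f} give $d(p,w)\leq f(\psi)|pw|\leq f(\gamma)|pw|$. This proves the claim.

Now go from $p$ to $w$ and then along the edge $wz$. By \eqref{eq:claim}, \eqref{eq:proj} and \eqref{eq:const},
\[
d(p,z)\leq t(r-\sigma\cos\beta)+2T\sigma\sin\beta+\sigma
\leq tr-\sigma\,(t\cos\delta-2T\sin\delta-1)=tr. \qedhere
\]
\end{proof}

\section{The Graphs $\YY{2k}$ Are Spanners}\label{s:main}

We now carry out the inductive step, first for \eqref{G} and then for \eqref{S}.

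\begin{lm}\label{lm:general}
If the bounds hold below $\rho$, then \eqref{G} holds whenever $|pq|=\rho$.
\end{lm}
\begin{proof}
Let $W$ be the union of the cones at $p$ that contain a ray within angle $\pi/4$ of $\ov{pq}$.
This is a wedge of some angle $\Theta\in[\pi/2,\pi)$, and all its rays are within $\pi/4+\delta$ of $\ov{pq}$.
Let $z$ be the nearest point to $p$ in $W$, and put $r=|pz|\leq\rho$.

Use the frame at $p$ whose positive $x$-axis is a side of $W$ closest in angle to $z$, with $W$ lying above it.
Then $0<\varphi(z)\leq\Theta/2$, so $\varphi(z)+\pi/6<\Theta$. Also, $W$ contains the open first quadrant and hence $L(r)$.
So Lemma~\ref{lm:edge} applies with $R=W$ and gives $d(p,z)\leq tr=\kappa Tr$.
By Lemma~\ref{lm:progress}, $|zq|\leq\rho-\kappa r<\rho$, so \eqref{G} holds for $z$ and $q$. Therefore
\[
d(p,q)\leq\kappa Tr+T(\rho-\kappa r)=T\rho. \qedhere
\]
\end{proof}

\begin{lm}\label{lm:shelter}
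If the bounds hold below $\rho$, then \eqref{S} holds whenever $|pq|=\rho$.
\end{lm}
\begin{proof}
By Lemma~\ref{lm:general}, we may use \eqref{G} for all distances up to and including $\rho$.
Let $(p,q)$ be sheltered in a frame at $q$, with $\varphi(p)=-\psi$. Coordinates refer to this frame, and we write $\ell(s)=t\,x_s-2T\,y_s$. We must show that $d(p,q)\leq\ell(p)=f(\psi)\rho$.
For $\psi\geq\pi/6$ this follows from \eqref{G} and Lemma~\ref{lm:f}, so assume $\psi<\pi/6$.

Let $L'$ be the half-lune of radius $\rho$ in the opposite frame at $p$. It contains $q$, which has polar angle $\psi$ in that frame.
Let $z$ be the nearest point to $p$ in $L'$, let $r=|pz|\leq\rho$, and let $\varphi\in(0,\pi/2)$ be the polar angle of $z$ in the opposite frame.
If $\varphi\geq\pi/6$, then $d(p,z)\leq Tr$ by \eqref{G}.
If $\varphi<\pi/6$, then $\varphi+\pi/6<\pi/3$, so Lemma~\ref{lm:edge} applies in the opposite frame with $R=L'$ and gives $d(p,z)\leq tr$.
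In both cases Lemma~\ref{lm:f} yields
\[
d(p,z)\leq f(\varphi)\,r=t(x_p-x_z)+2T(y_z-y_p)=\ell(p)-\ell(z).
\]

It remains to show that $d(z,q)\leq\ell(z)$. This is trivial if $z=q$. Otherwise we check that $(z,q)$ is a shorter pair that is sheltered in the same frame as $(p,q)$.
\begin{itemize}
\item Since $L(\rho)$ is empty, Lemma~\ref{lm:nest} and general position give $y_z<0$.
\item Since $z\in L'$, we have $y_z>y_p$ and $x_p-\rho\leq x_z<x_p$. As $x_p=\rho\cos\psi>\rho/2$, it follows that $|x_z|<|x_p|$ and $|y_z|<|y_p|$. Hence $|zq|<\rho$, and $L(|zq|)\subseteq L(\rho)$ is empty.
\item Since $|pz|\leq|pq|$, we have $\angle zqp<\pi/2$. Hence $z$ has polar angle $-\psi'$ with $0<\psi'<\psi+\pi/2<2\pi/3$.
\end{itemize}
So \eqref{S} applies to $(z,q)$, and $d(p,q)\leq d(p,z)+d(z,q)\leq\ell(p)$.
\end{proof}

The points of $\pset$ determine finitely many positive distances, and the bounds hold trivially below the smallest one.
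By Lemmas~\ref{lm:general} and~\ref{lm:shelter} and induction, \eqref{G} holds for all pairs.
Finally, $T=(1-2\sin(\pi/8))^{-1}+O(k^{-1})$ and $(1-2\sin(\pi/8))^{-1}=4.261\ldots$, which completes the proof.

\begin{thmagain}
For every integer $k\geq 40$, the graph $\YY{2k}$ is a $T_k$-spanner, where $T_k\leq4.27+O(k^{-1})$.
\end{thmagain}

\section{Conclusion and Future Work}\label{s:con}

The proof used only two properties of the cones: each has angle at most $\delta\leq\pi/40$, and the ray opposite to a boundary is again a boundary.
It therefore applies without change to any centrally symmetric partition into such cones, equal or not, provided that all points use the same partition. Li and Zhan~\cite{LZ} anticipated this extension.
By \cite{JLZ}, the symmetry cannot simply be dropped.

We leave two questions.
\begin{itemize}
\item What is the smallest $k$ for which $\YY{2k}$ is always a spanner? Our threshold comes from the single condition $\kappa\cos\delta>2\sin\delta$.
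\item Does the worst-case stretch of $\YY{2k}$ tend to $1$ as $k$ grows? Our constant $t$ does tend to $1$. In the limit, all the loss comes from the wedge in Lemma~\ref{lm:general}, which must be wide enough to hold a half-lune.
\end{itemize}

\end{document}
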